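\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bs}{\mathbf{s}}

\title[Recovering the flux from particle trajectories]{Recovering the flux of a scalar conservation law from particle trajectories: Lipschitz stability and the optimal rate of posterior contraction}
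\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the traffic flow equation with a uniformly concave flux, and the inverse problem of finding the flux from noisy positions of finitely many vehicles. The initial density is unknown and is only assumed to be measurable and bounded away from vacuum. We show that two trajectories determine the flux, through an explicit formula, at the speeds reached during a sustained acceleration. The flux depends on the trajectories in a Lipschitz way in every $L^p$, with no loss of derivatives and regardless of shocks. We deduce that, for a prior of front tracking type and $n$ measurements, the posterior contracts around the true flux at the rate $(\log n/n)^{2/5}$. In our main result we prove that the exponent $2/5$ cannot be improved by any method or by any fixed number of vehicles, even when the flux is known up to a single scalar parameter. In particular, for generic initial densities, there is no Bernstein--von Mises theorem for such a parameter. The proof constructs random initial perturbations of vanishing total variation whose small shocks imitate a change of the flux.
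\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Scalar conservation laws and vehicle trajectories}
We consider the Lighthill--Whitham--Richards model of traffic flow
\begin{equation}\label{scl}
\partial_t\rho+\partial_x f(\rho)=0,\quad x\in\R,\ t>0,\qquad \rho(\cdot,0)=\rho_0 .
\end{equation}
Here $\rho$ is the density of vehicles, $w(\rho)$ is their speed, and the flux $f(\rho)=\rho w(\rho)$ is uniformly concave. Solutions are understood in the entropy sense. A vehicle follows the equation
\begin{equation}\label{ode}
\dot z(t)=w(\rho(z(t),t)),
\end{equation}
which has a unique Filippov solution from every positive starting time; see Colombo and Marson \cite{CM03}, and Fjordholm, M\ae hlen and \O rke \cite{FMO23} for general fluxes.

Trajectories are easy to record, whereas neither $f$ nor $\rho_0$ is known in practice. This led Dashti and Duong \cite{DD23} to study the recovery of one of these two functions, the other being given, from noisy positions of a vehicle. They proved that $z$ depends H\"older continuously on $\rho_0$ and on $f$, and deduced that the Bayesian posterior is well defined and stable under approximation.

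\subsection{Bayesian recovery of the flux}
Well-posedness of the posterior leaves open whether it concentrates near the true flux as more data are collected, and how fast. We answer these questions when \emph{both} $f$ and $\rho_0$ are unknown. We follow $M$ vehicles $z_1>\dots>z_M$ over a time interval $[t_0,T]$, $t_0>0$, and observe
\begin{equation}\label{data}
Y_{ji}=z_j(t_i)+\sigma W_{ji},\qquad t_i=t_0+\frac{i}{n}(T-t_0),\quad 1\le i\le n,\ 1\le j\le M .
\end{equation}
The $W_{ji}$ are independent standard Gaussian variables. The noise level $\sigma>0$ and the amount of traffic between the vehicles are known.

Two difficulties have to be faced. Shocks erase part of the initial field, so the forward map is not injective. Moreover, $f$ enters \eqref{ode} through $\dot z$ and through the unobserved density, which suggests a loss of derivatives. We show that neither affects the flux. A local Legendre transform turns the relation between two trajectories into a subtraction, in which the initial field cancels. The entropy condition bounds the acceleration from above, and this makes the transform Lipschitz in $L^p$.

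The real obstruction is of a different nature. A perturbation of $\rho_0$ with amplitude and wavelength $h$ displaces the vehicles by $O(h^2)$, as does a change of size $h^2$ in the flux. A single such wave is lost in the noise when $nh^5\ll1$, that is, when $h^2\ll n^{-2/5}$. One would still hope to separate the two effects by averaging a suitable statistic over many waves, especially if $f$ depends on one parameter only. We prove that, because of shocks, this is impossible.

\subsection{Our contributions}
The paper contains three results.
\begin{itemize}
\item We give a formula for the flux in terms of two trajectories (Theorem \ref{thm:formula}). We then prove a Lipschitz stability estimate for the flux and for the concave envelope of the cumulative initial density (Theorem \ref{thm:stab}). Earlier work on flux identification, by James and Sep\'ulveda \cite{JS99}, Kang and Tanuma \cite{KT05}, and Holden, Priuli and Risebro \cite{HPR14}, uses known or specially chosen initial data and observations of the solution itself. Closest to our setting is the work of Seo, Kawasaki, Kusakabe and Asakura \cite{SKKA19}, who identify parametric fluxes from pairs of vehicles crossing regions of steady traffic. We need neither steady states nor a parametric form.

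\item We prove that the posterior contracts around the true flux at the rate $(\log n/n)^{2/5}$, with no regularity assumption on $\rho_0$ (Theorem \ref{thm:post}). Contraction rates are available for many elliptic, parabolic and integral-geometric problems; see \cite{Nic23,NT24}. For hyperbolic conservation laws, the results we are aware of concern well-posedness in the sense of \cite{Stu10}; see \cite{MORW21,DD23}.

\item Our main result is that fluxes at distance $n^{-2/5-\eta}$ cannot be distinguished, for any $\eta>0$ and any fixed $M$ (Theorem \ref{thm:lower}). The optimal exponent is therefore $2/5$ for the whole class of concave fluxes, and it is still $2/5$ for the one-parameter family $f(\rho)=w_{max}\,\rho(1-\rho)$ (Corollary \ref{cor:lower}). This contrasts with the semiparametric Bernstein--von Mises theorem for a parabolic problem in \cite{MMV26}. Nickl and Paternain \cite{NP21} found a failure of the rate $n^{-1/2}$ in an elliptic problem, caused by a degenerate linearisation. The mechanism here is nonlinear.
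\end{itemize}

The upper bounds concern the densities met while the second vehicle accelerates, and they match the lower bound up to a factor $n^{o(1)}$, which we do not determine.

Several of our tools are borrowed. The description of vehicles as level sets of a Hopf--Lax function belongs to the variational theory of traffic \cite{New93,Dag05,LL13}. The passage from prior mass and covering numbers to contraction follows Ghosal and van der Vaart \cite{GV07}. Lower bounds by matching moments go back to Lepski, Nemirovski and Spokoiny \cite{LNS99}; see also \cite{CL11}. In those works the priors have independent coordinates, which can be chosen freely. Here the signals seen by different vehicles must come from one solution of \eqref{scl}. The new point is that the snapshots of a solution of the Burgers equation satisfy no polynomial relation, in a quantitative sense (Lemma \ref{lem:poly}). To prove it we use the freedom in the data leading to a given profile, described in \cite{BCJS99,CP20}. The resulting waves are assembled using the formalism of polymer gases \cite{KP86,Dob96}.

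\subsection{Organisation of the paper}
Section \ref{sec:basic} collects the properties of solutions and trajectories that we need. Section \ref{sec:stab} treats the inverse problem without noise, and Section \ref{sec:bayes} the contraction of the posterior. The lower bound is proved in Section \ref{sec:lower}.

\section{Scalar conservation laws and the vehicle trajectories}\label{sec:basic}

\subsection{Basic notions and properties}
Fix $0<m<1$, $\kappa>0$ and $\Lambda>\kappa/2$. We describe the initial field by a primitive $N_0$ of $\rho_0$, and set
\begin{align*}
\cF&=\{f:[0,1]\to\R:\ f(0)=f(1)=0,\ \|f\|_{\rm Lip}\le\Lambda,\ f(r)+\tfrac{\kappa}{2}r^2\text{ is concave}\},\\
\cU&=\{N_0:\R\to\R\text{ Lipschitz}:\ m\le N_0'\le1,\ |N_0(0)|\le1\}.
\end{align*}
The unknown is $\theta=(f,N_0)\in\Theta:=\cF\times\cU$. Under locally uniform convergence, $\Theta$ is a compact metrisable space. Objects associated with $\bar\theta$ or $\theta^*$ carry a bar or a star. For $f\in\cF$, the speed $w(r)=f(r)/r$ satisfies
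\begin{equation}\label{w}
0\le w\le\Lambda,\qquad \kappa/2\le -w'\le 2\Lambda/m\qquad\text{on }[m,1].
\end{equation}
The symbol $\partial$ applied to a concave or semiconcave function denotes the superdifferential. Bounds on second derivatives are meant in the sense of distributions.

Let $L(q)=\min_{m\le r\le1}(rq-f(r))$. The minimiser is $L'(q)$, and
\[
m\le L'\le1,\qquad -1/\kappa\le L''\le0 .
\]
Moreover $L'(q)=m$ for $q\ge f'(m+)$, and $L'(q)=1$ for $q\le f'(1-)$. If $r\in[m,1]$ and $q\in\partial f(r)$, then uniform concavity and $f(0)=0$ give
\begin{equation}\label{L}
L'(q)=r,\qquad -L(q)=f(r)-rq\ge\kappa m^2/2 .
\end{equation}
The entropy solution of \eqref{scl} is $\rho=\partial_xN$, where $N$ is given by the Hopf--Lax formula
\begin{equation}\label{HL}
N(x,t)=\max_{y\in\R}\Big\{N_0(y)+tL\Big(\frac{x-y}{t}\Big)\Big\},
\end{equation}
and the same formula holds from any intermediate time; see \cite[Chapter 3]{Eva10}. In particular $m\le\partial_xN\le1$.

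Since $m\le N_0'\le1$, there is always a maximiser $y$ for which $q=(x-y)/t$ lies in $[f'(1-),f'(m+)]\subset[-\Lambda,\Lambda]$. We call the segment from $(y,0)$ to $(x,t)$ a \emph{characteristic}, with foot $y$, speed $q$ and density $r=L'(q)$. Then $q\in\partial f(r)$. We have
\begin{equation}\label{dpp}
N(x+q\tau,t+\tau)\ge N(x,t)+\tau L(q)\qquad\text{for all }x,q\in\R,\ t,\tau\ge0,
\end{equation}
with equality along characteristics. At an interior point of a characteristic, \eqref{dpp} shows that $N$ is touched from above and from below by $C^1$ functions with $x$-derivative $r$. Hence characteristics with different densities cannot meet at a point interior to both.

\subsection{Vehicle trajectories}
Fix labels $a_1>\dots>a_M$ and define the trajectories by
\[
N(z_j(t),t)=a_j .
\]
Thus $a_j-a_{j+1}$ is the amount of traffic between two consecutive observed vehicles. Their initial positions are unknown. The next lemma is a Lagrangian form of Oleinik's estimate.

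\begin{lemma}\label{lem:traj}
Let $A=4\Lambda^2/(\kappa m^3t_0)$ and $z=z_j$. Then $\ddot z\le A$ on $[t_0,T]$. If $r$ is the density of a characteristic ending at $(z(t),t)$, then
\begin{equation}\label{super}
z(s)\le z(t)+w(r)(s-t)+\tfrac A2(s-t)^2,\qquad s,t\in[t_0,T].
\end{equation}
Moreover, $z$ is $\Lambda$-Lipschitz and is the Filippov solution of \eqref{ode}.
\end{lemma}

\begin{proof}
By \eqref{HL}, $z=\min_y\zeta_y$, where $\zeta_y(t)=y+tL^{-1}(p)$ and $p=(a_j-N_0(y))/t$. Writing $p=L(q)$, we compute
\[
\dot\zeta_y=q-\frac{L(q)}{L'(q)}=w(L'(q)),\qquad \ddot\zeta_y=-\frac{L(q)^2L''(q)}{t\,L'(q)^3}.
\]
Now $L''(q)=0$ for $|q|>\Lambda$, and $|L(q)|\le2\Lambda$ otherwise. Hence $0\le\dot\zeta_y\le\Lambda$, and $\ddot\zeta_y\le A$ for $t\ge t_0$. This gives the stated bounds. Wherever $z$ is differentiable, $\dot z=w(L'(q))$ for every maximiser in \eqref{HL}. The two extreme maximisers give the traces $\rho(z(t)\pm,t)$, so $\dot z=w(\rho(z\pm,t))$ almost everywhere.
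\end{proof}

Choose $R_0$ such that $|z_j(t)|+\Lambda T\le R_0$ for all $j$, all $t\le T$ and all $\theta\in\Theta$. Since $\|L-\bar L\|_\infty\le\|f-\bar f\|_\infty$ and $\partial_xN\ge m$, formula \eqref{HL} gives the usual comparison estimate
\begin{equation}\label{forward}
m\|z_j-\bar z_j\|_{L^\infty(0,T)}\le\|N_0-\bar N_0\|_{L^\infty(-R_0,R_0)}+T\|f-\bar f\|_\infty .
\end{equation}

\section{Lipschitz stability of the inverse problem}\label{sec:stab}

\subsection{A formula for the flux}
In this section $M\ge2$, and only $z_1$ and $z_2$ are used. Set
\[
d=a_1-a_2,\qquad D=\frac{2d}{\kappa m^2}.
\]
For $r\in[m,1]$ and $q\in\partial f(r)$, we call $\tau=d/(f(r)-rq)$ a \emph{lag} of $r$. It is the time that a wave of density $r$ needs to pass from the first vehicle to the second. By \eqref{L}, $0<\tau\le D$.

\begin{lemma}\label{lem:lag}
Let $r\in[m,1]$ and $v=w(r)$. For every lag $\tau$ of $r$ and every $s\ge0$,
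\begin{equation}\label{lag}
z_2(s+\tau)-v(s+\tau)\le z_1(s)-vs-\frac dr .
\end{equation}
If $z_2$ is differentiable at $t\in[t_0+D,T)$, then $\dot z_2(t)=w(r)$ for some $r\in[m,1]$, and for some lag $\tau$ of this $r$ equality holds in \eqref{lag} at $s=t-\tau$.
\end{lemma}

\begin{proof}
By \eqref{L} and \eqref{dpp}, $N(z_1(s)+q\tau,s+\tau)\ge a_1-d=a_2$. Hence $z_2(s+\tau)\le z_1(s)+q\tau$, and $q\tau=v\tau-d/r$. For the second claim, follow a characteristic backwards from $(z_2(t),t)$. Its density satisfies $w(r)=\dot z_2(t)$ by \eqref{super}, and $N$ reaches the value $a_1$ on it at time $t-\tau$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\theta\in\Theta$ and $t\in[t_0+D,T-D]$. Suppose that the line of slope $v$ through $(t,z_2(t))$ lies below the graph of $z_2$ on $[t-D,t+D]$. Then $f(r)=rv$, where $r\in[m,1]$ is given by
\begin{equation}\label{formula}
\frac dr=\min_{0\le\tau\le D}\{z_1(t-\tau)+v\tau\}-z_2(t).
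\end{equation}
\end{theorem}

\begin{proof}
The semiconcave function $z_2$ is touched from below at $t$, so $\dot z_2(t)=v$. Let $r$ and $\tau$ be given by Lemma \ref{lem:lag}. For $s\in[t-D,t]$ we have $s+\tau\in[t-D,t+D]$, and therefore
\[
z_1(s)-vs-d/r\ge z_2(s+\tau)-v(s+\tau)\ge z_2(t)-vt .
\]
Equality holds at $s=t-\tau$, which proves \eqref{formula}.
\end{proof}

\begin{remark}\rm
Replacing $N$ by $a_1+c(N-a_1)$ and $f$ by $cf(\cdot/c)$ preserves the equation and the trajectories, and replaces $d$ by $cd$. One trajectory, or two trajectories with $d$ unknown, therefore cannot fix the scale of the density.
\end{remark}

\subsection{Stability of the flux and of the initial field}
We make the following assumption on a reference parameter $\theta^*\in\Theta$.

\begin{assumption}\label{ass}
There are times $t_0+D\le\alpha<\beta<T$ and an open interval $J'\subset(m,1)$ such that:
\begin{itemize}
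\item[(i)] $z_2^*$ is differentiable at $\alpha$ and $\beta$, with $\dot z_2^*(\alpha)=w^*(r_\alpha)<w^*(r_\beta)=\dot z_2^*(\beta)$ for some $r_\alpha,r_\beta\in J'$;
\item[(ii)] $f^*\in C^1(J')$, and every $\theta\in\Theta$ with $(z_1,z_2)=(z_1^*,z_2^*)$ on $[t_0,T]$ satisfies $f=f^*$ on $J'$.
\end{itemize}
\end{assumption}

Condition (i) says that the second vehicle gains speed between two instants. It may cross any number of shocks in between. Apart from the $C^1$ requirement, condition (ii) is plain identifiability, without which nothing could be estimated. Theorem \ref{thm:formula} allows one to check it on the trajectory. For instance, suppose that the second vehicle does not brake during $[\alpha'-D,\beta'+D]\subset[t_0,T]$. Then $z_2^*$ is convex and $C^1$ there, and the flux is identified at all speeds between $\dot z^*_2(\alpha')$ and $\dot z^*_2(\beta')$.

Given a compact interval $I_0$, we also consider the Legendre transform
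\[
\Psi(r)=\max_{y\in I_0}\{N_0(y)-ry\}.
\]
It encodes the concave envelope of $N_0$ on $I_0$. If $\rho_0$ is decreasing on $I_0$, as at the head of a queue, then $-\Psi'$ is the inverse function of $\rho_0$.

\begin{theorem}\label{thm:stab}
Let Assumption \ref{ass} hold and let $J\subset(r_\beta,r_\alpha)$ be a compact interval. There exist an open neighbourhood $\Theta^*$ of $\theta^*$, a compact interval $I_0$ and a constant $C$ such that
\begin{equation}\label{stab}
\|f-\bar f\|_{L^p(J)}+\|\Psi-\bar\Psi\|_{L^p(J)}\le C\sum_{j=1}^2\|z_j-\bar z_j\|_{L^p(t_0,T)}
\end{equation}
for all $\theta\in\Theta^*$, $\bar\theta\in\Theta$ and $1\le p\le\infty$. The interval $I_0$ contains the feet of the characteristics of $\theta^*$ that reach $z_2^*$ at times $\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
\noindent{\sc Step 1} (Localisation). Let $\Theta_\eta$ be the open set of all $\theta$ with $\|z_j-z_j^*\|_{L^\infty(t_0,T)}<\eta$ for $j=1,2$. Limits as $\eta\to0$ are understood uniformly over $\theta\in\Theta_\eta$. By the compactness of $\Theta$, \eqref{forward} and (ii), $f\to f^*$ uniformly on $J'$. By concavity, $\partial f\to(f^*)'$ uniformly on compact subsets of $J'$.

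Choose a compact interval $I\subset(w^*(r_\alpha),w^*(r_\beta))$ containing $w^*(J)$ in its interior. For small $\eta$ we have $w(J)\subset I\subset w([r_\beta,r_\alpha])$. For $v\in I$ put
\[
r(v)=w^{-1}(v),\qquad \Phi(v)=\min_{\alpha\le t\le\beta}\{z_2(t)-vt\},
\]
and let $t(v)$ be the least minimiser. By (i), for $\theta^*$ this minimum is never attained at $\alpha$ or $\beta$. By compactness there is $\delta>0$ such that $t(v)\in[\alpha+\delta,\beta-\delta]$ for all $v\in I$ and $\theta\in\Theta_\eta$, once $\eta$ is small. Then $\dot z_2(t(v))=v$. Lemma \ref{lem:lag} gives a lag $\tau(v)$ such that, with $s(v)=t(v)-\tau(v)$,
\begin{equation}\label{id}
\frac{d}{r(v)}=z_1(s(v))-v\,s(v)-\Phi(v).
\end{equation}
The lag is unique for all but countably many $v$, so $s(\cdot)$ is measurable. The lags converge uniformly on $I$ as $\eta\to0$. We may therefore assume that $|\tau(v)-\bar\tau(v)|\le\delta$ for all $\theta,\bar\theta\in\Theta_\eta$.

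\medskip
\noindent{\sc Step 2} (Change of variables). We claim that, for continuous $\phi$,
\begin{equation}\label{push}
\|\phi(s(\cdot))\|_{L^p(I)},\ \|\phi(t(\cdot))\|_{L^p(I)}\le A^{1/p}\|\phi\|_{L^p(t_0,T)} .
\end{equation}
By \eqref{lag} and \eqref{id}, $s(v)$ minimises $z_1(s)-vs$ over $[s(v)-\delta,s(v)+\delta]\subset[t_0,T]$. In particular $\dot z_1(s(v))=v$. Suppose that $v<v'$ and $|s(v)-s(v')|\le\delta$. Adding the two minimality inequalities gives $s(v)\le s(v')$. Since $\ddot z_1\le A$, it follows that
\[
v'-v\le A\,(s(v')-s(v)).
\]
Thus the preimage under $s(\cdot)$ of an interval of length $l\le\delta$ has measure at most $Al$. This proves \eqref{push} for $s(\cdot)$. The same argument applies to $t(\cdot)$ and $z_2$.

\medskip
\noindent{\sc Step 3} (The flux). Let $\theta,\bar\theta\in\Theta_\eta$, and denote the sum on the right of \eqref{stab} by $E_p$. Clearly
\[
|\Phi-\bar\Phi|(v)\le|z_2-\bar z_2|(t(v))+|z_2-\bar z_2|(\bar t(v)),
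\]
so $\|\Phi-\bar\Phi\|_{L^p(I)}\le CE_p$ by \eqref{push}. Since $s(v)+\bar\tau(v)\in[\alpha,\beta]$, inequality \eqref{lag} for $\bar\theta$ gives
\[
\frac{d}{\bar r(v)}\le\bar z_1(s(v))-v\,s(v)-\bar\Phi(v).
\]
Subtracting \eqref{id}, and then exchanging $\theta$ and $\bar\theta$, we obtain
\[
\Big|\frac d{r(v)}-\frac d{\bar r(v)}\Big|\le|z_1-\bar z_1|(s(v))+|z_1-\bar z_1|(\bar s(v))+|\Phi-\bar\Phi|(v).
\]
Hence $\|r(\cdot)-\bar r(\cdot)\|_{L^p(I)}\le CE_p$. For $\rho\in J$ and $v=w(\rho)$, \eqref{w} yields
\[
|w(\rho)-\bar w(\rho)|=|\bar w(\bar r(v))-\bar w(r(v))|\le\frac{2\Lambda}{m}|r(v)-\bar r(v)| .
\]
As $|w'|\ge\kappa/2$, we conclude that $\|f-\bar f\|_{L^p(J)}\le\|w-\bar w\|_{L^p(J)}\le CE_p$.

\medskip
\noindent{\sc Step 4} (The initial field). For $\theta\in\Theta_\eta$, take characteristics reaching $z_2$ at times $\alpha$ and $\beta$, with feet $y_\alpha,y_\beta$ and speeds $q_\alpha,q_\beta$. By \eqref{super} and (i), their densities tend to $r_\alpha$ and $r_\beta$ as $\eta\to0$. Their speeds and feet therefore tend to those for $\theta^*$. Hence there is $c>0$ such that, for small $\eta$,
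\[
q_\alpha+c\le q\le q_\beta-c\qquad\text{for all } r\in J,\ q\in\partial f(r).
\]
Let $I_0=[y_\alpha^*-ct_0/2,\,y^*_\beta+ct_0/2]$, and reduce $\eta$ so that the feet are within $ct_0/2$ of their limits. We claim that
\begin{equation}\label{Psi}
\Psi(r)=a_2-r\,\Phi(w(r)),\qquad r\in J .
\end{equation}
For $y\in I_0$ we have $y+q\alpha\ge z_2(\alpha)$ and $y+q\beta\le z_2(\beta)$. So $y+qt=z_2(t)$ for some $t\in[\alpha,\beta]$, and \eqref{dpp} gives
\[
N_0(y)-ry\le a_2-r\,(z_2(t)-w(r)t)\le a_2-r\,\Phi(w(r)).
\]
Equality holds at the foot of a characteristic reaching $z_2$ at time $t(w(r))$. This foot lies in $[y_\alpha,y_\beta]\subset I_0$, because the three characteristics have different densities and stay to the right of $z_2$ until they reach it. This proves \eqref{Psi}. Since $\bar\Phi$ is $T$-Lipschitz, Step 3 gives $\|\Psi-\bar\Psi\|_{L^p(J)}\le CE_p$.

\medskip
\noindent{\sc Step 5} (The general case). Set $\Theta^*=\Theta_{\eta/2}$. If $\theta\in\Theta^*$ and $\bar\theta\notin\Theta_\eta$, then $\|z_j-\bar z_j\|_{L^\infty(t_0,T)}\ge\eta/2$ for $j=1$ or $j=2$. The trajectories are $\Lambda$-Lipschitz, so $E_p$ is bounded below by a positive constant. The left-hand side of \eqref{stab} is bounded on $\Theta\times\Theta$, and the result follows.
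\end{proof}

\section{Bayesian inverse problem for the flux and the initial field}\label{sec:bayes}

\subsection{A prior of front tracking type}
Let $G(\theta)=(z_j(t_i))_{j,i}\in\R^{Mn}$. We write $P_\theta$ for the law of the data \eqref{data} and $\mathbb E_\theta$ for the corresponding expectation. For a prior $\mu_0$ on $\Theta$, the posterior is
\[
\mu^Y(d\bar\theta)\propto\exp\Big(-\frac1{2\sigma^2}|Y-G(\bar\theta)|^2\Big)\mu_0(d\bar\theta).
\]

We define $\mu_0$ as follows. Draw $K\ge1$ with probability $2^{-K}$. Given $K$, make the following independent choices, where $\Lambda'=\Lambda-\kappa/2$.
\begin{itemize}
\item Take affine functions $\ell_1,\dots,\ell_K$ whose values at $0$ and $1$ are uniform on $[0,\Lambda']$, and set
\[
f(r)=\tfrac\kappa2r(1-r)+\min\{\Lambda'r,\ \Lambda'(1-r),\ \ell_1(r),\dots,\ell_K(r)\}.
\]
\item Let $\rho_0$ be a step function with $K$ jump locations uniform on $[-R_0,R_0]$ and $K+1$ values uniform on $[m,1]$. Let $N_0(0)$ be uniform on $[-1,1]$.
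\end{itemize}

A general $N_0\in\cU$ can be approximated with $K$ pieces only to order $K^{-1}$. The next lemma shows that its trajectories can be approximated to order $K^{-2}$. The covering bound is of the type proved by Bronshtein \cite{Bro76} and, for entropy solutions, by De Lellis and Golse \cite{DG05}. We write $\mathrm d(\theta,\bar\theta)=\max_j\|z_j-\bar z_j\|_{L^\infty(t_0,T)}$.

\begin{lemma}\label{lem:prior}
There is a constant $C$ such that, for all $K\ge2$ and $\theta\in\Theta$,
\[
\mu_0\big(\bar\theta:\mathrm d(\theta,\bar\theta)\le CK^{-2}\big)\ge e^{-CK\log K}.
\]
Moreover, $\Theta$ is covered by at most $e^{CK\log K}$ balls of $\mathrm d$-radius $CK^{-2}$.
\end{lemma}

\begin{proof}
Let $F$ be convex with bounded slopes on a bounded interval. Divide the interval into at most $K$ pieces of length $O(K^{-1})$, in the interior of which $F'$ varies by $O(K^{-1})$. Then $F$ is within $O(K^{-2})$ of the maximum of any supporting lines at the midpoints. Applying this to $At^2/2-z_j(t)$, and rounding the coefficients of the lines to multiples of $K^{-2}$, gives the covering bound.

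The same fact applies to the concave function $f(r)-\frac\kappa2r(1-r)$. It has slopes in $[-\Lambda',\Lambda']$, and its supporting lines at interior points take values in $[0,\Lambda']$ at $0$ and $1$. So $f$ is within $CK^{-2}$ of a flux $\tilde f$ of the form used in the prior.

Next we apply it to the convex function $N(x,t_0)+x^2/(2\kappa t_0)$ on $|x|\le R_0-\Lambda t_0$. Let $y_1,\dots,y_K\in[-R_0,R_0]$ be feet of characteristics ending at the midpoints, let $y_0=0$, and define
\[
\tilde N_0(y)=\max_{0\le i\le K}\big\{N_0(y_i)+\min\{y-y_i,\ m(y-y_i)\}\big\}.
\]
Then $\tilde N_0\le N_0$, with equality at each $y_i$. Also $\tilde N_0'$ takes only the values $m$ and $1$, with at most $3K$ jumps, all in $[-R_0,R_0]$. Let $\tilde N$ be the solution for $(f,\tilde N_0)$. We have
\[
N(x,t_0)\ge\tilde N(x,t_0)\ge\max_{1\le i\le K}\Big\{N_0(y_i)+t_0L\Big(\frac{x-y_i}{t_0}\Big)\Big\}.
\]
After adding $x^2/(2\kappa t_0)$, each function on the right is convex and touches the left-hand side at the corresponding midpoint. It therefore lies above a supporting line there. Hence $|N-\tilde N|\le CK^{-2}$ at time $t_0$ for $|x|\le R_0-\Lambda t_0$. By comparison, the same bound holds along the trajectories at later times. Together with \eqref{forward}, this gives $\mathrm d(\theta,(\tilde f,\tilde N_0))\le CK^{-2}$.

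The pair $(\tilde f,\tilde N_0)$ has the form used in the prior with index $3K$, allowing repetitions. Moving each of its $12K+2$ parameters by at most $K^{-3}$ moves the trajectories by at most $CK^{-2}$, by \eqref{forward}. These perturbations have prior probability at least $2^{-3K}(cK^{-3})^{12K+2}$.
\end{proof}

\subsection{Contraction of the posterior}

\begin{theorem}\label{thm:post}
Let $\delta_n=(\log n/n)^{2/5}$. There is a constant $C$ such that, as $n\to\infty$,
\[
\sup_{\theta\in\Theta}\mathbb E_\theta\,\mu^Y\Big(\bar\theta:\sum_{j=1}^M\|z_j-\bar z_j\|_{L^2(t_0,T)}>C\delta_n\Big)\to0 .
\]
In the setting of Theorem \ref{thm:stab}, there is a constant $C'$ such that
\[
\sup_{\theta\in\Theta^*}\mathbb E_\theta\,\mu^Y\Big(\bar\theta:\|f-\bar f\|_{L^2(J)}+\|\Psi-\bar\Psi\|_{L^2(J)}>C'\delta_n\Big)\to0 .
\]
\end{theorem}

\begin{proof}
We use the testing argument of \cite{GV07}. Put $\Delta(\bar\theta)=(G(\bar\theta)-G(\theta))/\sigma$. Under $P_\theta$, the posterior is proportional to $\mathcal L\,\mu_0$, where $\mathcal L=\exp(\langle W,\Delta\rangle-|\Delta|^2/2)$. Apply Lemma \ref{lem:prior} with $K=\lceil(n/\log n)^{1/5}\rceil$, and let $b=C_0\sqrt n\,\delta_n$ with $C_0$ large. Then $\mu_0(|\Delta|\le b)\ge e^{-b^2}$. Also $\{|\Delta|>10b\}$ splits into at most $e^{b^2}$ measurable sets $B_l$, on each of which the range of $\Delta$ has diameter at most $b$.

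By Jensen's inequality on $\{|\Delta|\le b\}$ and the Gaussian tail bound, $\int\mathcal L\,d\mu_0\ge e^{-5b^2/2}$ outside an event of probability at most $e^{-b^2/2}$. Pick $\Delta_l\in\Delta(B_l)$, and let $\Omega_l=\{\langle W,\Delta_l\rangle\le|\Delta_l|^2/2\}$. Its complement has probability at most $e^{-12b^2}$. For $\bar\theta\in B_l$,
\[
\mathbb E_\theta[\mathbf 1_{\Omega_l}\mathcal L(\bar\theta)]=\mathbb P\big(\langle W+\Delta(\bar\theta),\Delta_l\rangle\le|\Delta_l|^2/2\big)\le e^{-8b^2}.
\]
Altogether,
\[
\mathbb E_\theta\,\mu^Y(|\Delta|>10b)\le e^{-b^2/2}+e^{-11b^2}+e^{-11b^2/2}\to0 .
\]
The trajectories are uniformly bounded and Lipschitz, so $\sum_j\|z_j-\bar z_j\|_{L^2}^2\le C(|\Delta|^2+1)/n$. This proves the first claim. The second follows from Theorem \ref{thm:stab}.
\end{proof}

\begin{remark}\label{rem:par}\rm
Suppose that $f(\rho)=w_{max}\,\rho(1-\rho)$ with $w_{max}\in[\kappa/2,\Lambda]$. Give $w_{max}$ the uniform prior and keep the above prior on $N_0$. The same proof shows that, in the setting of Theorem \ref{thm:stab}, the posterior of $w_{max}$ contracts at the rate $\delta_n$. If $\rho_0$ were a known decreasing Riemann datum, with $N_0(0)=0$, a vehicle in the rarefaction fan would follow $z_j(t)=w_{max}t-2\sqrt{w_{max}|a_j|t}$. This is a regular parametric regression model, with rate $n^{-1/2}$. The next section shows that this rate is lost when $\rho_0$ is unknown.
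\end{remark}

\section{Optimality of the exponent $2/5$}\label{sec:lower}

\subsection{Indistinguishable fluxes}
In this section $M\ge1$ is arbitrary.

\begin{definition}
A parameter $\theta\in\Theta$ is called regular if $f$ and $N_0$ are smooth, $|N_0(0)|<1$, $\rho_0$ takes values in a compact subset of $(m,1)$, and all maximisers in \eqref{HL} at the points $(z_j(t),t)$, $t\in[t_0,T]$, are non-degenerate.
\end{definition}

The vehicles of a regular parameter may cross shocks. They only avoid the points where characteristics focus.

\begin{lemma}\label{lem:dense}
Let $f\in\cF$ be smooth. Then $(f,N_0)$ is regular for a dense set of $N_0\in\cU$.
\end{lemma}

\begin{proof}
The $N_0$ satisfying all conditions but the last are dense. Take one, and put $q_0=f'\circ\rho_0$. Near a maximiser $\xi$ in \eqref{HL}, the derivative of the maximised function is $L'(q_0(y))-L'((x-y)/t)$. This is a smooth non-vanishing multiple of $y+tq_0(y)-x$. At a degenerate maximum the second and third derivatives vanish, so $1+tq_0'(\xi)=0$ and $q_0''(\xi)=0$. Then $N(x,t)=b(\xi)$, where $b=N_0-L(q_0)/q_0'$ on $\{q_0'<0\}$. Since $b'=L(q_0)q_0''/(q_0')^2$, the number $N(x,t)$ is a critical value of $b$. By Sard's theorem, after adding almost any small constant to $N_0$, no label $a_j$ is such a critical value.
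\end{proof}

\begin{theorem}\label{thm:lower}
Let $(f,N_0)$ be regular, $\eta>0$ and $H\in\mathbb N$. Let $f_n^1,\dots,f_n^H\in\cF$ be any fluxes with
\[
\|f_n^\iota-f\|_{\rm Lip}\le n^{-2/5-\eta},\qquad \iota=1,\dots,H .
\]
Then there are finitely supported probability measures $\pi_n^\iota$ on $\cU$ such that, as $n\to\infty$:
\begin{itemize}
\item[(i)] $\|\bar N_0-N_0\|_\infty+{\rm TV}(\bar\rho_0-\rho_0)\to0$, uniformly over $\bar N_0$ in their supports;
\item[(ii)] the total variation distance between any two of the laws
\[
\int P_{(f_n^\iota,\bar N_0)}\,\pi_n^\iota(d\bar N_0),\qquad\iota=1,\dots,H,
\]
tends to zero.
\end{itemize}
\end{theorem}

The fluxes $f_n^\iota$ are arbitrary, so no smoothness or parametric structure can help. By (i), a bound on the total variation of $\rho_0$ does not help either.

\begin{corollary}\label{cor:lower}
Let $f_\vartheta\in\cF$, $\vartheta\in[0,1]$, be smooth fluxes with $\|f_\vartheta-f_{\vartheta'}\|_{\rm Lip}\le C|\vartheta-\vartheta'|$. Let $\hat\vartheta_n$ be any estimators based on \eqref{data}, and set
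\[
\mathcal R_{n,\eta}(\vartheta,N_0)=P_{(f_\vartheta,N_0)}\big(|\hat\vartheta_n-\vartheta|>n^{-2/5-\eta}\big).
\]
Then $\sup_O\mathcal R_{n,\eta}\to1$ for every $\eta>0$ and every non-empty open set $O\subset[0,1]\times\cU$. Moreover, all $(\vartheta,N_0)$ in a dense $G_\delta$ set satisfy
\[
\limsup_{n\to\infty}\mathcal R_{n,\eta}(\vartheta,N_0)=1\qquad\text{for every }\eta>0 .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dense}, $O$ contains a point with $\vartheta<1$ and $(f_\vartheta,N_0)$ regular. Apply Theorem \ref{thm:lower}, with $\eta/2$ in place of $\eta$, to the parameters $\vartheta_\iota=\vartheta+3\iota n^{-2/5-\eta}$ for large $n$. The $H$ events $\{|\hat\vartheta_n-\vartheta_\iota|\le n^{-2/5-\eta}\}$ are disjoint. By (ii), for some $\iota$ the $\iota$-th event has probability at most $1/H+o(1)$ under the $\iota$-th mixture. By (i), $\sup_O\mathcal R_{n,\eta}\ge1-1/H-o(1)$, and $H$ is arbitrary.

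By \eqref{forward} and Fatou's lemma, $\mathcal R_{n,\eta}$ is lower semicontinuous. The sets $\bigcup_{n\ge l}\{\mathcal R_{n,1/l}>1-1/l\}$, $l\in\mathbb N$, are therefore open and dense. Their intersection has the required property.
\end{proof}

Taking for $\hat\vartheta_n$ the midpoint of a credible interval, we see that for any prior and a generic truth, credible intervals cannot have both length $O(n^{-1/2})$ and asymptotically correct coverage. This rules out a Bernstein--von Mises theorem at such points.

The idea of the proof of Theorem \ref{thm:lower} is as follows. At small scales, a perturbation of $N_0$ evolves by the Burgers semigroup, and the $M$ vehicles see $M$ snapshots of it. We first show that signed mixtures of such snapshots can have any prescribed moments up to a given order. We then turn them into random superpositions of disjoint waves, whose moments compensate for the change in the flux. An analyticity argument finally shows that matching moments gives matching likelihoods.

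\subsection{Snapshots of the Burgers equation}
For a compactly supported Lipschitz function $g$, let
\[
Q_sg(x)=\min_y\Big\{g(y)+\frac{(x-y)^2}{2s}\Big\},\qquad \check Q_sg(y)=\max_x\Big\{g(x)-\frac{(x-y)^2}{2s}\Big\}.
\]
Then $Q_sg$ is the viscosity solution of $\partial_su+\frac12(\partial_xu)^2=0$ with datum $g$. Neither operator increases the Lipschitz constant, and both enlarge the support by at most $s\|g\|_{\rm Lip}$. Moreover $(Q_sg)''\le1/s$ and $(\check Q_sg)''\ge-1/s$.

Let $\cS_R$ be the set of continuous functions $u$ on $\R$, supported in $[-R,R]$, with $u''\le R$. The quantities $\|u\|_\infty$, $\|u\|_{\rm Lip}$ and ${\rm TV}(u')$ are then bounded in terms of $R$. Fix a compact set $\Sigma\subset\{\bs\in\R^M:0<s_1<\dots<s_M\}$, and write $\bQ_\bs g=(Q_{s_1}g,\dots,Q_{s_M}g)$.

The next lemma says that a snapshot can be modified at will without changing the later ones. The modification is absorbed by a shock.

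\begin{lemma}\label{lem:hide}
For every $R$ there are $\delta>0$ and $R'$ with the following property. For all $\bs\in\Sigma$ and $u\in\cS_R^M$, there are functions $g_\lambda\in-\cS_{R'}$, $\lambda\in[0,\delta]^M$, such that
\[
Q_{s_j}g_\lambda=\lambda_ju_j+B_j,\qquad j=1,\dots,M,
\]
where the function $B_j$ does not depend on $\lambda_1,\dots,\lambda_j$.
\end{lemma}

\begin{proof}
Let $V$ be compactly supported with $V''\le1/s'$, let $0<s\le s'$, and put $U=\check Q_sV$. We use three facts.

(a) \emph{$Q_sU=V$.} The inequality $\ge$ is immediate. If $p\in\partial V(x)$ and $y=x-sp$, then $x$ maximises the concave function $V-(\cdot-y)^2/(2s)$. Hence
\begin{equation}\label{contact}
U(y)+\frac{(x-y)^2}{2s}=V(x),
\end{equation}
which gives the other inequality.

(b) \emph{If $s<s'$, then $U''\le1/(s'-s)$.} Indeed, $U(y)-\frac{y^2}{2(s'-s)}$ is the maximum over $x$ of
\[
\Big[V(x)-\frac{x^2}{2s'}\Big]+\Big[\frac{x^2}{2s'}-\frac{(x-y)^2}{2s}-\frac{y^2}{2(s'-s)}\Big].
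\]
The second bracket is a non-positive quadratic form, so the sum is concave in $(x,y)$.

(c) \emph{If $\partial V(0)\supset[-l/s,l/s]$, then $U(y)=V(0)-y^2/(2s)$ for $|y|\le l$, and $Q_s(U+\phi)=V$ for every Lipschitz $\phi\ge0$ supported in $[-l,l]$.} The first claim is \eqref{contact} at $x=0$. The multivalued map $x\mapsto x-s\,\partial V(x)$ is monotone, and its value at $0$ contains $[-l,l]$. So for every $x$, \eqref{contact} holds at some $y$ with $|y|\ge l$, where $\phi$ vanishes. This gives the second claim.

Choose $\omega>0$ with $2\omega\le1/s_M$ on $\Sigma$. Choose $\delta$ such that $\delta|u_j|\le\omega/2$, $\delta|u_j'|\le1$ and $\delta u_j''\le\omega$ for all $u_j\in\cS_R$. Take $R+1=l_1\le\dots\le l_M$ with
\[
(s_{j+1}-s_j)(\omega l_{j+1}-1)\ge l_j\qquad\text{on }\Sigma,
\]
and set
\[
\phi_j(x)=\tfrac\omega2(l_j-|x|)_+^2+\lambda_ju_j(x).
\]
Then $\phi_j\ge0$ is supported in $[-l_j,l_j]$, and $\phi_j''\le1/s_M$. For $j\ge2$, the set $\partial\phi_j(0)$ contains $[1-\omega l_j,\omega l_j-1]$. Define
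\[
V_M=\phi_M,\qquad V_j=\check Q_{s_{j+1}-s_j}V_{j+1}+\phi_j\quad(j<M).
\]
We show by downward induction that $V_j''\le1/s_j$ and $\partial V_j(0)=\partial\phi_j(0)$. This is clear for $j=M$. If it holds for $j+1$, then by (c) the first term of $V_j$ is a concave parabola with vertex at $0$ on $[-l_j,l_j]$. By (b), its second derivative is at most $1/s_j$ everywhere. Both claims follow for $j$. Moreover, (c) gives $Q_{s_{j+1}-s_j}V_j=V_{j+1}$.

Finally let $g_\lambda=\check Q_{s_1}V_1$. By (a) and the semigroup property, $Q_{s_j}g_\lambda=V_j$ for all $j$, and $V_j$ has the required form. The supports and Lipschitz constants are bounded in terms of $R$ and $\Sigma$, and $g_\lambda''\ge-1/s_1$.
\end{proof}

By a \emph{polynomial} in $u=(u_1,\dots,u_M)$ we mean a polynomial in finitely many point values $u_j(x)$. It is essential that the representation below does not depend on the polynomial.

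\begin{lemma}\label{lem:poly}
For all $k\ge1$ and $R$ there is $R'$ with the following property. For all $\bs\in\Sigma$ and $u\in\cS_R^M$, there are at most $R'$ functions $g_l\in-\cS_{R'}$ and real numbers $|c_l|\le R'$ such that
\[
P(u)=\sum_lc_l\,P(\bQ_\bs g_l)\qquad\text{for every polynomial $P$ of degree at most }k .
\]
\end{lemma}

\begin{proof}
Write $P=\sum_{|\alpha|\le k}P_\alpha$, where $\alpha\in\mathbb N_0^M$ and $P_\alpha$ is homogeneous of degree $\alpha_j$ in $u_j$. Order the multi-indices lexicographically. We show by downward induction on $\alpha$ that, for every $R$, the functional $P\mapsto P_\alpha(u)$ has a representation of the stated kind.

Take $g_\lambda$ from Lemma \ref{lem:hide}. Let $\mathrm D^\alpha$ be the forward difference at $\lambda=0$, with step $\delta/k$, of order $\alpha_j$ in $\lambda_j$ for each $j$. We apply it to $P_\beta(\bQ_\bs g_\lambda)$, starting with the variable $\lambda_1$. This variable occurs only in the first argument $\lambda_1u_1+B_1$. If $\beta_1<\alpha_1$, the difference vanishes. If $\beta_1=\alpha_1$, it replaces the first argument by $u_1$ and multiplies by $\alpha_1!(\delta/k)^{\alpha_1}$. After that, $\lambda_2$ occurs only in the second argument, and we continue in the same way. We obtain
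\[
\alpha!\,(\delta/k)^{|\alpha|}P_\alpha(u)=\mathrm D^\alpha\big[P(\bQ_\bs g_\lambda)\big]-\sum_{\beta>\alpha}\mathrm D^\alpha\big[P_\beta(\bQ_\bs g_\lambda)\big].
\]
The first term on the right has the required form. The sum is empty for the largest $\alpha$. Otherwise the induction hypothesis applies to it, because $\bQ_\bs g_\lambda\in\cS_{R''}^M$ with $R''$ depending only on $R$ and $\Sigma$.
\end{proof}

\subsection{Superpositions of waves with matching moments}
Consider a finite set of \emph{sites} $\nu\in\mathbb Z$, each carrying a vector $\bs^\nu\in\Sigma$. A \emph{packet} $\gamma$ of size $R$ at the site $\nu$ is a function $g_\gamma$ with $g_\gamma(\cdot+\nu)\in-\cS_R$. We put $u_\gamma=\bQ_{\bs^\nu}g_\gamma$.

The \emph{territory} of $\gamma$ is a closed interval centred at $\nu$, with integer endpoints and length depending only on $R$ and $\Sigma$. It is chosen to contain the supports of $Q_sg_\gamma$ for $0\le s\le\max_\Sigma s_M$. A set $\Gamma$ of packets is \emph{compatible} if their territories are disjoint. We then write $g_\Gamma=\sum_{\gamma\in\Gamma}g_\gamma$ and $u_\Gamma=\sum_{\gamma\in\Gamma}u_\gamma$. Being a viscosity solution is a local property, so uniqueness gives
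\begin{equation}\label{superpos}
Q_sg_\Gamma=\sum_{\gamma\in\Gamma}Q_sg_\gamma,\qquad 0\le s\le\max_\Sigma s_M .
\end{equation}
For a finite family of packets, sums over $\Gamma$ run over its compatible subsets, including the empty one. Given variables $x=(x_\gamma)$, we set
\[
Z(x)=\sum_\Gamma\prod_{\gamma\in\Gamma}x_\gamma .
\]

\begin{lemma}\label{lem:gas}
Let $k\ge1$, and let $E^\iota=\sum_\nu E^\iota_\nu$ with $E_\nu^\iota(\cdot+\nu)\in\cS_R^M$, $\iota=1,\dots,H$. There is a finite family of packets, with orders $o_\gamma\in\{1,\dots,k\}$ and weights $c_\gamma^\iota\ge0$, such that for every polynomial $P$ of degree at most $k$ the coefficients of $\gep^0,\dots,\gep^k$ in
\begin{equation}\label{match}
\sum_\Gamma\Big(\prod_{\gamma\in\Gamma}c_\gamma^\iota\gep^{o_\gamma}\Big)P(u_\Gamma+\gep E^\iota)
\end{equation}
do not depend on $\iota$. The sizes, the weights and the number of packets per site are bounded in terms of $k,H,R$ and $\Sigma$ only.
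\end{lemma}

\begin{proof}
Let $\ell$ denote an arbitrary linear combination of point values. We work with formal power series in $\gep$ and $\tau$, modulo $\tau^{k+1}$. With $e^{\tau\ell}$ in place of $P$, the logarithm of \eqref{match} is
\[
\mathcal W^\iota=\gep\tau\ell(E^\iota)+\log Z(x^\iota),\qquad x^\iota_\gamma=c_\gamma^\iota\gep^{o_\gamma}e^{\tau\ell(u_\gamma)} .
\]
The powers $\ell^b$, $b\le k$, span the polynomials of degree at most $k$. It therefore suffices to make the coefficients of $\gep,\dots,\gep^k$ in $\mathcal W^\iota$ independent of $\iota$, for all $\ell$ at once.

We start from the empty family and add packets of order $q=1,\dots,k$ in turn. Suppose that those of order less than $q$ have been chosen, with the stated bounds, so that the coefficients of $\gep,\dots,\gep^{q-1}$ agree.

The coefficient of a monomial $x_{\gamma_1}\cdots x_{\gamma_p}$ in $\log Z$ can be computed after setting all other variables to zero. It is thus bounded in terms of $p$. It vanishes unless the union of the territories of $\gamma_1,\dots,\gamma_p$ is connected, since otherwise $Z$ factorises. Also, by inverting a Vandermonde matrix, $\tau\ell(E_\nu^\iota)$ is a fixed linear combination of $e^{\tau\ell(pE^\iota_\nu)}$, $p=0,\dots,k$.

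Consequently, the coefficient of $\gep^q$ in $\mathcal W^\iota$ is a sum over the sites $\nu$ of at most $C$ terms $c\,e^{\tau\ell(u)}$, with $|c|\le C$ and $u(\cdot+\nu)\in\cS_C^M$. Here $c$ and $u$ do not depend on $\ell$, and $C$ does not depend on the set of sites. Applying Lemma \ref{lem:poly} with $\bs=\bs^\nu$ to each term, we rewrite this coefficient as
\[
\sum_\gamma b_\gamma^\iota\,e^{\tau\ell(u_\gamma)},\qquad b^\iota_\gamma\in\R .
\]
The sum runs over a family of new packets. It can be taken to be the same for all $\iota$, by allowing zero coefficients. We give these packets the order $q$ and the weights
\[
c_\gamma^\iota=\max_{\iota'}b_\gamma^{\iota'}-b_\gamma^\iota\ge0 .
\]
Since $\log Z(x)=\sum_\gamma x_\gamma+O(|x|^2)$, the lower coefficients are unchanged. The coefficient of $\gep^q$ becomes $\sum_\gamma(\max_{\iota'}b^{\iota'}_\gamma)e^{\tau\ell(u_\gamma)}$, which does not depend on $\iota$. The bounds are preserved, with larger constants.
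\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $\eta<1$ and that $n$ is large. Fix an integer $k\ge1/\eta$ and put
\[
h=n^{-1/5-\eta/4},\qquad \gep_n=n^{-\eta/2},\qquad \tau_n=(nh^5)^{1/2}=n^{-5\eta/8}.
\]
Then $nh\ge1$, and $e^\iota=f_n^\iota-f$ satisfies $\|e^\iota\|_\infty\le\|e^\iota\|_{\rm Lip}\le\gep_nh^2$. The constants $c,C>0$ below do not depend on $n$.

\medskip
\noindent{\sc Step 1} (The unperturbed trajectories). For each $j$ let
\[
F_t(y)=N_0(y)+tL\Big(\frac{z_j(t)-y}{t}\Big)-a_j\le0 .
\]
We claim that there is a finite set $\cT\subset[t_0,T]$ such that, for $t\notin\cT$, the function $F_t$ has a unique zero $\xi_j(t)\in[-R_0,R_0]$, which is smooth in $t$ and satisfies
\begin{equation}\label{gap}
F_t(y)\le-c\min\{|y-\xi_j(t)|^2,\ {\rm dist}(t,\cT)\},\qquad F_t''(\xi_j(t))\le-c .
\end{equation}
Fix $t_*\in[t_0,T]$. As $F_t(y)\to-\infty$ for $|y|\to\infty$, uniformly in $t$, regularity implies that $F_{t_*}$ has finitely many maximisers. They have distinct densities $r_l$. Each continues to a smooth non-degenerate local maximum in \eqref{HL}, with value $N^l(x,t)$. The level curves $N^l=a_j$ pass through $(z_j(t_*),t_*)$ with the distinct slopes $w(r_l)$, and $z_j$ is locally their minimum. So for $t\ne t_*$ near $t_*$, exactly one of these local maxima of $F_t$ equals zero, and the others are at most $-c|t-t_*|$. Outside small neighbourhoods of them, $F_t\le-c$. We cover $[t_0,T]$ by finitely many such time intervals, for each $j$, and let $\cT$ be the set of their centres. This proves the claim. For $t\in\cT$ we let $\xi_j(t)$ be any zero of $F_t$.

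With $q_0=f'\circ\rho_0$, differentiating $z_j=\xi_j+tq_0(\xi_j)$ gives
\[
(1+tq_0'(\xi_j))\,\dot\xi_j=(w-f')(\rho_0(\xi_j))\ge\kappa m/2 .
\]
The factor $1+tq_0'=-t\,|f''(\rho_0)|\,F_t''$ is positive and bounded, so $\dot\xi_j\ge c$ outside $\cT$. Therefore
\begin{equation}\label{count}
\#\{i:\xi_j(t_i)\in I\}\le Cnh\qquad\text{for every interval $I$ of length }h .
\end{equation}
At $\xi=\xi_j(t)$ we have
\[
t=T_j(\xi):=\frac{N_0(\xi)-a_j}{|L(q_0(\xi))|},\qquad -F_t''(\xi)=\frac1{t|f''(\rho_0(\xi))|}-\rho_0'(\xi).
\]
Let $\chi:\R\to(0,\infty)$ be smooth and strictly increasing, with $\chi(x)=x$ for $x\ge\min\{c,t_0\}$. For all $\xi\in\R$, define $s_j(\xi)$ by
\[
\frac1{s_j(\xi)}=\chi\Big(\frac1{\chi(T_j(\xi))\,|f''(\rho_0(\xi))|}-\rho_0'(\xi)\Big).
\]
These functions are smooth, and $s_1<\dots<s_M$ because $T_1<\dots<T_M$. For $t\notin\cT$ we have $F_t''(\xi_j(t))=-1/s_j(\xi_j(t))$.

\medskip
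\noindent{\sc Step 2} (The priors). Take as sites the integers $\nu$ with $|h\nu|\le R_0+1$. Let $\bs^\nu=\bs(h\nu)$ and $\Sigma=\bs([-R_0-1,R_0+1])$. Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{\nu\in\mathbb Z}\psi(\cdot-\nu)=1$, and define $E_\nu^\iota$ by its components
\[
(E^\iota_{\nu})_j=\frac{T_j(h\nu)\,e^\iota(\rho_0(h\nu))}{\gep_nh^2}\,\psi(\cdot-\nu).
\]
The coefficients are bounded, and
\begin{equation}\label{drift}
h^2\gep_nE_j^\iota(\xi/h)=T_j(\xi)\,e^\iota(\rho_0(\xi))+O(h^3),\qquad|\xi|\le R_0 .
\end{equation}
Lemma \ref{lem:gas} provides at most $C/h$ packets, with sizes and weights at most $C$. Under the $\iota$-th hypothesis we draw a compatible set $\Gamma$ with probability proportional to $\prod_{\gamma\in\Gamma}c_\gamma^\iota\gep_n^{o_\gamma}$, and set
\[
\bar f=f_n^\iota,\qquad\bar N_0(y)=N_0(y)-h^2g_\Gamma(y/h).
\]
Since $|g_\Gamma|+|g_\Gamma'|\le C$, we have $\bar N_0\in\cU$ and $\|\bar N_0-N_0\|_\infty\le Ch^2$. Each packet belongs to $\Gamma$ with probability at most $C\gep_n$. By Markov's inequality, the event $\#\Gamma\le\sqrt{\gep_n}/h$ has probability tending to one. On it,
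\[
{\rm TV}(\bar\rho_0-\rho_0)\le Ch\,\#\Gamma\le C\sqrt{\gep_n}.
\]
We let $\pi_n^\iota$ be the law of $\bar N_0$ conditioned on this event. Then (i) holds, and it suffices to prove (ii) for the unconditioned laws.

\medskip
\noindent{\sc Step 3} (The perturbed trajectories). We claim that, uniformly in $\Gamma$,
\begin{equation}\label{expand}
\bar z_j(t)-z_j(t)=\frac{h^2}{\rho_0(\xi_j(t))}\,(u_\Gamma+\gep_nE^\iota)_j\Big(\frac{\xi_j(t)}h\Big)+
\begin{cases}O(h^3)&\text{if }{\rm dist}(t,\cT)\ge h,\\ O(h^2)&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{forward}, $|\bar z_j-z_j|\le Ch^2$, which gives the second case. In the first case write $\xi=\xi_j(t)$ and $s=s_j(\xi)$. Let $\bar F_t$ be the analogue of $F_t$ for $(\bar f,\bar N_0)$. Its maximum is zero and $\|\bar F_t-F_t\|_\infty\le Ch^2$. By \eqref{gap}, its maximisers satisfy $|y-\xi|\le C_1h$. After enlarging $C_1$, so do the minimisers of $h^2g_\Gamma(y/h)+(y-\xi)^2/(2s)$.

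The inequality $rq-f(r)\ge L(q)+\frac\kappa2(r-L'(q))^2$ gives
\[
\bar L(q)=L(q)-e^\iota(L'(q))+O(\|e^\iota\|_{\rm Lip}^2).
\]
For $|y-\xi|\le C_1h$, the relevant values of $L'$ are $\rho_0(\xi)+O(h)$. Taylor's formula therefore yields
\[
\bar F_t(y)=-\frac{(y-\xi)^2}{2s}-h^2g_\Gamma(y/h)+\rho_0(\xi)(\bar z_j(t)-z_j(t))-t\,e^\iota(\rho_0(\xi))+O(h^3).
\]
Taking the maximum over $y$, we find
\[
\rho_0(\xi)(\bar z_j(t)-z_j(t))=h^2Q_sg_\Gamma(\xi/h)+t\,e^\iota(\rho_0(\xi))+O(h^3).
\]
If $\xi/h$ lies in the territory of a packet $\gamma$ at the site $\nu$, then $|s-s_j^\nu|\le Ch$, and $Q_sg_\gamma$ is Lipschitz in $s$. Hence $Q_sg_\Gamma(\xi/h)=(u_\Gamma)_j(\xi/h)+O(h)$ by \eqref{superpos}. Together with \eqref{drift}, this proves \eqref{expand}.

Define a linear map $\cA$ with values in $\R^{Mn}$ by
\[
(\cA u)_{ji}=\frac{u_j(\xi_j(t_i)/h)}{\sigma\sqrt{nh}\,\rho_0(\xi_j(t_i))}.
\]
Given $\Gamma$, the normalised data $(Y-G(f,N_0))/\sigma$ differ from
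\begin{equation}\label{surrogate}
X=\tau_n\,\cA(u_\Gamma+\gep_nE^\iota)+W
\end{equation}
by a deterministic vector. By \eqref{expand}, its squared norm is at most $C(nh^6+nh\cdot h^4)\to0$. Such a shift changes a standard Gaussian law by $o(1)$ in total variation. It remains to compare the laws of $X$ under the $H$ hypotheses.

\medskip
\noindent{\sc Step 4} (The likelihoods). The entries of $\cA u_\gamma$, $\cA u_\Gamma$ and $\cA E^\iota$ are $O((nh)^{-1/2})$. By \eqref{count}, $\cA u_\gamma$ has at most $Cnh$ non-zero entries. Hence the scalar product of $\cA u_\gamma$ with any of these vectors is $O(1)$, and all their other scalar products are $O(1/h)$. By Gaussian tail bounds, the event
\begin{equation}\label{good}
|\langle X,\cA u_\gamma\rangle|\le\log n\ \text{ for all }\gamma,\qquad|\langle X,\cA E^\iota\rangle|\le1/h\ \text{ for all }\iota
\end{equation}
has probability tending to one under each hypothesis. Fix a value of $X$ satisfying \eqref{good}.

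The density of \eqref{surrogate} with respect to the law of $W$, evaluated at $X$, is $p^\iota(\gep_n,\tau_n)$, where
\[
p^\iota(\gep,\tau)=\frac1{Z(x)}\sum_\Gamma\Big(\prod_{\gamma\in\Gamma}x_\gamma\Big)\exp\Big(\tau\langle X,\cA u\rangle-\frac{\tau^2}2|\cA u|^2\Big)\Big|_{u=u_\Gamma+\gep E^\iota}
\]
and $x_\gamma=c_\gamma^\iota\gep^{o_\gamma}$. The coefficient of $\tau^b$ in the exponential is a polynomial of degree at most $b$ in $u$. We apply Lemma \ref{lem:gas} to these polynomials, and to $P=1$ for the denominator. It shows that the Taylor coefficients of $p^\iota$ at the origin, up to total degree $k$, do not depend on $\iota$. Since $p^\iota(0,0)=1$,
\begin{equation}\label{flat}
\log p^\iota-\log p^1\quad\text{has a zero of order at least $k+1$ at }(\gep,\tau)=(0,0).
\end{equation}

For compatible packets, the vectors $\cA u_\gamma$ are orthogonal. Hence
\begin{equation}\label{logp}
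\log p^\iota=\gep\tau\langle X,\cA E^\iota\rangle-\frac{\gep^2\tau^2}2|\cA E^\iota|^2+\log Z(\tilde x)-\log Z(x),
\end{equation}
where
\[
\tilde x_\gamma=x_\gamma\exp\Big(\tau\langle X,\cA u_\gamma\rangle-\frac{\tau^2}{2}|\cA u_\gamma|^2-\gep\tau^2\langle\cA E^\iota,\cA u_\gamma\rangle\Big).
\]
We now let $\gep$ and $\tau$ be complex, with $|\gep|<\gep_*\le1$ and $|\tau|<1/\log n$. By \eqref{good}, $|x_\gamma|+|\tilde x_\gamma|\le C\gep_*$.

We bound $\log Z$ by an induction in the manner of Dobrushin \cite{Dob96}. Let $l_\gamma\le l$ be the lengths of the territories. Let $Z_i$ be the sum $Z(\tilde x)$ restricted to packets whose territory lies in $(-\infty,i]$. Then
\[
Z_i=Z_{i-1}+\sum_{\gamma\text{ with right endpoint }i}\tilde x_\gamma\,Z_{i-1-l_\gamma}.
\]
Choose $\gep_*$, independently of $n$, so that the sum of $|\tilde x_\gamma|$ over these $\gamma$ is at most $2^{-l-1}$. Induction on $i$ gives $Z_i\ne0$ and $|Z_i/Z_{i-1}-1|\le1/2$. At most $C/h$ of these ratios differ from $1$. So $\log Z(\tilde x)$ is holomorphic in $(\gep,\tau)$ and bounded by $C/h$, and the same holds for $\log Z(x)$.

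By \eqref{good} and \eqref{logp}, $\log p^\iota$ is holomorphic and bounded by $C/h$ on this polydisc. Together with \eqref{flat}, the Schwarz lemma gives
\[
\Big|\log\frac{p^\iota(\gep_n,\tau_n)}{p^1(\gep_n,\tau_n)}\Big|\le\frac Ch\max\Big\{\frac{\gep_n}{\gep_*},\ \tau_n\log n\Big\}^{k+1}\le Cn^{1/5+\eta/4-(k+1)\eta/2}.
\]
The right-hand side tends to zero because $k\ge1/\eta$. Thus the likelihood ratios tend to one, uniformly on an event whose probability tends to one. This proves (ii).
\end{proof}

\end{document}
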